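\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TV}{\mathrm{TV}}

\title{On signal detection and nuclear norm confidence sets\\ in low rank trace regression: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems of Carpentier and Nickl on Gaussian design trace regression: the detection boundary for low rank alternatives in Frobenius and nuclear norm, and the non-existence of honest confidence sets that adapt to the rank in nuclear norm. Both lower bounds follow from one inequality, for a prior that randomly flips the signs of the rows and columns of a fixed matrix. The singular values under this prior are deterministic, and the second moment of its likelihood ratio does not depend on the rank. The bounds are non-asymptotic and do not need the original assumption that the rank is small compared to the dimension.
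\end{abstract}

\section{Introduction}

Suppose we observe $X^1,\dots,X^n$ and
\begin{equation}\label{model}
Y_i=\tr(X^i\theta)+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $\theta$ is an unknown $d\times d$ matrix, and the entries of the $d\times d$ design matrices $X^i$ and the errors $\epsilon_i$ are all independent $N(0,1)$ variables. Let $R(k)$, $1\le k\le d$, be the set of matrices of rank at most $k$. Carpentier and Nickl \cite{CN15} answered two questions about this model.

\medskip

The first is the \textit{signal detection problem}: how large must $\theta\in R(k)$ be before it can be told apart from zero? Theorem 1 in \cite{CN15} shows, for $k=o(d)$, that the critical size is
$$\min\big(\sqrt{d/n},\,n^{-1/4}\big)$$
in Frobenius norm, and $\sqrt k$ times this quantity in nuclear norm. The second concerns \textit{adaptive confidence sets}. These exist in Frobenius norm, and also in nuclear norm when $\theta$ is known to be a quantum state \cite{CGEN15}. Theorem 4 in \cite{CN15} states that without such a constraint, coverage over $R(k_1)$ forces a nuclear norm diameter of order at least $\sqrt{k_1d/n}$ even over sub-models of much smaller rank.

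\medskip

The lower bounds in \cite{CN15} use a block prior built from $k$ independent random vectors. The design is integrated out with exponential moment bounds for Gaussian quadratic forms. A bound on the smallest singular value of a random matrix is then needed to show that the prior has large nuclear norm, and this is where $k=o(d)$ enters. The result on confidence sets is deduced through a composite testing problem.

We use instead a multiple of
$$\mathrm{diag}(u)\,W\,\mathrm{diag}(v),$$
where $W$ is a \textit{fixed} matrix with entries $\pm1$ and $u,v$ are vectors of random signs. The signs do not change the singular values, so no random matrix theory is needed. Moreover $W$ cancels from the inner product of two independent draws, so every rank is handled by the rank one calculation. We compare the resulting mixture with pure noise of the same variance, for which the design integrates out exactly. Both lower bounds then follow in a few lines. Beyond Gaussian integrals, the only tools in this paper are the inequalities of Chebyshev, Cauchy--Schwarz and Pinsker.

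\medskip

Several ingredients are known. The second moment method for mixtures is that of Ingster \cite{IS03}, and for rank one our prior is essentially the one in \cite{CN15}. Matching the variance under the null and the alternative is a familiar device in Gaussian regression \cite{VV10,ITV10,V12}, and is used for matrix completion in \cite{CKLN18}. The identity in (\ref{pair}) below is also known, see for instance Proposition 1 in \cite{RXZ19} for binary regression vectors; we include its derivation. The upper bound uses the classical analysis of variance test, whose power is discussed in \cite{ACCP11}. Bounding the diameter of a confidence set by means of two indistinguishable hypotheses goes back at least to \cite{L97,RV06}, see also Chapter 8.3 in \cite{GN16}. Hadamard matrices with random signs are common in dimension reduction \cite{AC09}. Our contribution is the choice of prior, which we have not seen used for this problem, and the derivation of both theorems from the single inequality (\ref{key}).

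\section{Main results}

\subsection{Notation}

Let $\mathbb M_d=R(d)$ be the space of real $d\times d$ matrices, and write (\ref{model}) as $Y=\mathcal X\theta+\epsilon$ with $\mathcal X:\mathbb M_d\to\mathbb R^n$ linear. The joint law of $(Y,\mathcal X)$ is $\mathbb P_\theta$, with expectation $\mathbb E_\theta$. The Euclidean norm is $\|\cdot\|_2$. The Frobenius norm $\|\theta\|_F$ and the nuclear norm $\|\theta\|_*$ are the $\ell_2$- and $\ell_1$-norms of the singular values of $\theta$, so that
\begin{equation}\label{norms}
\|\theta\|_*\le\sqrt k\,\|\theta\|_F\qquad\text{for }\theta\in R(k).
\end{equation}
We put $\langle\theta,\theta'\rangle_F=\tr(\theta^T\theta')$, and denote by $|C|_*$ the nuclear norm diameter of $C\subset\mathbb M_d$. For a confidence set $C_n$, the diameter and the events $\{\theta\in C_n\}$ are assumed measurable.

For probability measures $P\ll Q$, let $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and let $K(P,Q)$ be the Kullback--Leibler divergence. The Cauchy--Schwarz and Pinsker inequalities (see Section 2.4 in \cite{T09}) give, respectively,
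\begin{equation}\label{tv}
\TV(P,Q)\le\tfrac12\sqrt{E_Q(dP/dQ)^2-1},\qquad \TV(P,Q)\le\sqrt{K(P,Q)/2}.
\end{equation}

\subsection{Signal detection for low rank alternatives}

Let $\|\cdot\|$ be the Frobenius or the nuclear norm. For $\rho>0$ we test
\begin{equation}\label{problem}
H_0:\theta=0\qquad\text{against}\qquad H_1:\theta\in R(k),\ \|\theta\|\ge\rho .
\end{equation}
The risk of a test $\Psi=\Psi(Y,\mathcal X)\in\{0,1\}$ is
$$\mathcal R(\Psi)=\mathbb E_0\Psi+\sup_{\theta\in H_1}\mathbb E_\theta(1-\Psi).$$

\begin{theorem}\label{detect}
Let $n\ge1$ and $1\le k\le d$. Put $r_F=\min(\sqrt{d/n},n^{-1/4})$ and
$$r_{n,d}=\begin{cases} r_F&\text{if }\|\cdot\|=\|\cdot\|_F,\\ \sqrt k\,r_F&\text{if }\|\cdot\|=\|\cdot\|_*.\end{cases}$$

1) Let $0<\alpha<1$. If $\rho\ge 8\alpha^{-1/2}r_{n,d}$ and $n\ge16/\alpha$, then the test (\ref{test}) below satisfies $\mathcal R(\Psi)\le\alpha$.

\medskip

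2) Let $0<\eta\le1/3$. If $\rho\le\eta\, r_{n,d}$, then every test satisfies $\mathcal R(\Psi)\ge1-2\eta$. In particular, if $\rho=o(r_{n,d})$ as $\min(n,d)\to\infty$, then
$$\liminf_{n,d}\ \inf_\Psi\ \mathcal R(\Psi)\ge1 .$$
\end{theorem}

This contains Theorem 1 in \cite{CN15}, with explicit constants and without the hypothesis $k=o(d)$.

\subsection{Confidence sets for low rank recovery}

The benchmark for adaptation to $R(k_0)$ in nuclear norm is the estimation rate $k_0\sqrt{d/n}$, see \cite{CP11,CN15}. We say that $C_n=C_n(Y,\mathcal X)$ \textit{adapts} to $R(k_0)$ if, for some constant $L$ and all large $\min(n,d)$, the bound $Lk_0\sqrt{d/n}$ holds for its diameter uniformly in $\theta\in R(k_0)$. This may be meant in expectation, or with probability at least $1-\beta$.

\begin{theorem}\label{conf}
Let $2\le k_1\le d$ and $0<\alpha<1/2$.

\medskip

1) Suppose that $\mathbb P_\theta(\theta\in C_n)\ge1-\alpha$ for all $\theta\in R(k_1)$. Then for every $0<\eta\le1/2$ there is a matrix $\theta$ of rank one such that
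\begin{equation}\label{inprob}
\mathbb P_\theta\left(|C_n|_*\ge\frac\eta5\sqrt{\frac{k_1d}{n}}\right)\ge1-2\alpha-2\eta .
\end{equation}

2) Suppose that $C_n$ is asymptotically honest over $R(k_1)$, where $k_1$ may depend on $n,d$:
\begin{equation}\label{honest}
\liminf_{\min(n,d)\to\infty}\ \inf_{\theta\in R(k_1)}\mathbb P_\theta(\theta\in C_n)\ge1-\alpha .
\end{equation}
Then for all large $\min(n,d)$ and every $k_0\ge1$,
\begin{equation}\label{inmean}
\sup_{\theta\in R(k_0)}\mathbb E_\theta|C_n|_*\ge\frac{(1-2\alpha)^2}{90}\sqrt{\frac{k_1d}{n}} .
\end{equation}
Moreover, a confidence set that is asymptotically honest over $\mathbb M_d$ cannot adapt to any model $R(k_0)$ with $k_0=o(\sqrt d)$, either in expectation or with probability $1-\beta$ for a fixed $\beta<1-2\alpha$.
\end{theorem}

\begin{remark} We compare Theorem \ref{conf} with Theorem 4 in \cite{CN15}.

\smallskip

i) That theorem is Part 2) under the further assumptions $\alpha<1/3$, $k_1\to\infty$, $k_1=o(d)$ and $k_0=o(k_1)$. Since we may take $k_1=d$, coverage over $\mathbb M_d$ costs the full factor $\sqrt d$ at rank one matrices.

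\smallskip

ii) The proof in \cite{CN15} replaces the null hypothesis $R(k_0)$ by $\{0\}$ and applies the detection lower bound at separation $o(\sqrt{k_1d/n})$. That bound requires separation $o(r_{n,d})$, so the argument covers the case $d^2=O(n)$. When $n=o(d^2)$ the point $\theta=0$ does not suffice. To see this, take $\Psi$ and $\rho=8\alpha^{-1/2}r_{n,d}$ from Theorem \ref{detect}, for the nuclear norm and $k=k_1$. Let $C_n=\{\theta:\|\theta\|_*<\rho\}$ if $\Psi=0$, and $C_n=\mathbb M_d$ otherwise. This set is honest over $R(k_1)$, yet with $\mathbb P_0$-probability at least $1-\alpha$ its diameter is at most $2\rho=o(\sqrt{k_1d/n})$. Our proof uses a random rank one matrix in place of zero, and gives the stated rate for all $n$ and $d$.

\smallskip

iii) We do not address adaptation to ranks $k_0\ge\sqrt d$, which is left open in \cite{CN15}.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{detect}, upper bounds}

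Put $D=8\alpha^{-1/2}$ and $p=\min(n,d^2)$, so that $nr_F^2=\sqrt p$. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the range of $\mathcal X$, which almost surely has dimension $p$. Define
\begin{equation}\label{test}
T=\|\Pi Y\|_2^2-p,\qquad \Psi=1\big\{T\ge D^2\sqrt p/2\big\}.
\end{equation}
Given $\mathcal X$, the variable $\|\Pi Y\|_2^2$ is non-central $\chi^2_p$, so $T$ has conditional mean $\|\mathcal X\theta\|_2^2$ and conditional variance $2p+4\|\mathcal X\theta\|_2^2$. In turn $\|\mathcal X\theta\|_2^2$ has the law of $\|\theta\|_F^2\,\chi^2_n$. With $\mu=n\|\theta\|_F^2$ this gives
$$\mathbb E_\theta T=\mu,\qquad \mathrm{Var}_\theta\,T=2p+4\mu+2\mu^2/n .$$
By (\ref{norms}), for either norm every $\theta\in H_1$ satisfies $\|\theta\|_F\ge Dr_F$, that is, $\mu\ge D^2\sqrt p$. Chebyshev's inequality yields
$$\mathbb E_0\Psi\le\frac8{D^4},\qquad \mathbb E_\theta(1-\Psi)\le\mathbb P_\theta(T<\mu/2)\le\frac8{D^4}+\frac{16}{D^2}+\frac8n .$$
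Since $D\ge1$ we conclude that $\mathcal R(\Psi)\le32/D^2+8/n\le\alpha$. \qed

\subsection{Proof of Theorem \ref{detect}, lower bounds}

Fix $s>0$ and put $\sigma^2=1+s^2$. Let $\mathbb Q$ be the law under which $\mathcal X$ is as in (\ref{model}) and $Y\sim N(0,\sigma^2I_n)$ is independent of $\mathcal X$.

\medskip

\textit{Step I: The prior.} Choose powers of two $\ell=2^a\in(k/2,k]$ and $m=2^b\in(d/2,d]$. Then $a\le b$, and the Kronecker product
$$W=\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes a}\otimes\begin{pmatrix}1&1\\1&1\end{pmatrix}^{\otimes(b-a)}$$
is an $m\times m$ matrix with entries $\pm1$. The two $2\times2$ matrices have singular values $(\sqrt2,\sqrt2)$ and $(2,0)$, so $W$ has exactly $\ell$ non-zero singular values, all equal to $m/\sqrt\ell$. Let $u,v$ be independent and uniform on $\{-1,1\}^m$, and let $\pi_k$ be the law of
$$\theta=\frac sm\,\mathrm{diag}(u)\,W\,\mathrm{diag}(v),$$
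padded with zeros to size $d\times d$. Diagonal sign matrices are orthogonal. Hence every $\theta$ in the finite support $\Theta_k$ of $\pi_k$ satisfies
\begin{equation}\label{support}
\mathrm{rank}(\theta)=\ell\le k,\qquad\|\theta\|_F=s,\qquad\|\theta\|_*=s\sqrt\ell\ge s\sqrt{k/2}.
\end{equation}
Write $\bar{\mathbb P}_k=\int\mathbb P_\theta\,d\pi_k(\theta)$. In the next two steps we prove that, for every $1\le k\le d$,
\begin{equation}\label{key}
\TV(\bar{\mathbb P}_k,\mathbb Q)\le s\sqrt{n/d}\qquad\text{whenever } s\sqrt{n/d}\le1/2 .
\end{equation}

\medskip

\textit{Step II: A Gaussian integral.} Let $\phi$ and $q$ be the densities of $N(0,1)$ and $N(0,\sigma^2)$, so that
$$L_\theta:=\frac{d\mathbb P_\theta}{d\mathbb Q}=\prod_{i\le n}\frac{\phi(Y_i-\tr(X^i\theta))}{q(Y_i)} .$$
Fix $\theta,\theta'\in\Theta_k$ and put $t=\langle\theta,\theta'\rangle_F\in[-s^2,s^2]$, $\xi=\tr(X^1\theta)$ and $\xi'=\tr(X^1\theta')$. The function $(y,y')\mapsto E[\phi(y-\xi)\phi(y'-\xi')]$ is the continuous density of $(\xi,\xi')$ plus independent $N(0,I_2)$ noise. This sum is a centred Gaussian vector with variances $\sigma^2$ and covariance $t$. Taking $y=y'$ we get
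$$E[\phi(y-\xi)\phi(y-\xi')]=\frac1{2\pi\sqrt{\sigma^4-t^2}}\exp\Big(-\frac{y^2}{\sigma^2+t}\Big).$$
Each observation therefore contributes to $E_{\mathbb Q}[L_\theta L_{\theta'}]$ the factor
$$\int_{\mathbb R}\frac{E[\phi(y-\xi)\phi(y-\xi')]}{q(y)}\,dy=\frac{\sigma}{\sqrt{2\pi(\sigma^4-t^2)}}\int_{\mathbb R}\exp\Big(-\frac{(\sigma^2-t)\,y^2}{2\sigma^2(\sigma^2+t)}\Big)dy=\frac{\sigma^2}{\sigma^2-t}.$$
By independence of the observations, and since $\sigma^2-t\ge1$,
\begin{equation}\label{pair}
E_{\mathbb Q}[L_\theta L_{\theta'}]=\Big(1+\frac t{\sigma^2-t}\Big)^n\le e^{n|t|}.
\end{equation}

\medskip

\textit{Step III: Averaging over the signs.} Now draw $\theta,\theta'$ independently from $\pi_k$, with sign vectors $(u,v)$ and $(u',v')$. Because $W_{ij}^2=1$,
$$\langle\theta,\theta'\rangle_F=\frac{s^2}{m^2}\sum_{i,j\le m}u_iu_i'\,W_{ij}^2\,v_jv_j'=\frac{s^2}m\,SS',$$
where $S=m^{-1/2}\sum_iu_iu_i'$ and $S'=m^{-1/2}\sum_jv_jv_j'$ are independent normalised sums of $m$ random signs. The rank has disappeared.

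Put $\delta=ns^2/m$, so that $\delta\le2ns^2/d\le1/2$ under the hypothesis of (\ref{key}). For real $\lambda$ we have $Ee^{\lambda S}=\cosh(\lambda/\sqrt m)^m\le e^{\lambda^2/2}$. Hence, with $g\sim N(0,1)$ independent of $S$,
$$Ee^{\delta S^2/2}=Ee^{\sqrt\delta gS}\le Ee^{\delta g^2/2}=(1-\delta)^{-1/2}.$$
Using (\ref{pair}) and $|SS'|\le(S^2+S'^2)/2$ we obtain
$$E_{\mathbb Q}\Big(\frac{d\bar{\mathbb P}_k}{d\mathbb Q}\Big)^2=\iint E_{\mathbb Q}[L_\theta L_{\theta'}]\,d\pi_k(\theta)\,d\pi_k(\theta')\le Ee^{\delta|SS'|}\le\big(Ee^{\delta S^2/2}\big)^2\le\frac1{1-\delta}\le1+2\delta .$$
The first inequality in (\ref{tv}) gives $\TV(\bar{\mathbb P}_k,\mathbb Q)\le\sqrt{\delta/2}\le s\sqrt{n/d}$, which is (\ref{key}).

\medskip

\textit{Step IV: Conclusion.} Take $s=\sqrt2\,\eta\,r_F$. By (\ref{support}), $\Theta_k\subset H_1$ for either norm. The laws $\mathbb Q$ and $\mathbb P_0$ differ only in the variance of $Y$, and
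$$K(\mathbb Q,\mathbb P_0)=\frac n2\big(s^2-\log(1+s^2)\big)\le\frac{ns^4}4 .$$
Since $s\sqrt{n/d}\le\sqrt2\,\eta\le1/2$, we can combine (\ref{key}) with Pinsker's inequality:
$$\TV(\bar{\mathbb P}_k,\mathbb P_0)\le s\sqrt{n/d}+s^2\sqrt{n/8}\le\sqrt2\,\eta+\eta^2/\sqrt2\le2\eta .$$
(The two terms account for the two regimes in $r_F$.) Every test thus satisfies
$$\mathcal R(\Psi)\ge\mathbb P_0(\Psi=1)+\bar{\mathbb P}_k(\Psi=0)\ge1-2\eta .$$
The asymptotic statement follows because $\eta$ can be taken arbitrarily small. \qed

\subsection{Proof of Theorem \ref{conf}}

For Part 1), use the priors $\pi_1$ and $\pi_{k_1}$ with the same value $s=\eta\sqrt{d/n}$. By (\ref{key}) both mixtures are within $\eta$ of the same law $\mathbb Q$, so
$$\TV(\bar{\mathbb P}_1,\bar{\mathbb P}_{k_1})\le2\eta .$$
For $k\in\{1,k_1\}$ let $A_k$ be the event that $C_n$ meets $\Theta_k$. As $\Theta_k\subset R(k_1)$, coverage implies $\bar{\mathbb P}_k(A_k)\ge1-\alpha$, and therefore
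$$\bar{\mathbb P}_1(A_1\cap A_{k_1})\ge1-2\alpha-2\eta .$$
On this event, by (\ref{support}), $C_n$ contains a matrix of nuclear norm $s$ and one of nuclear norm $s\sqrt\ell$, where $\ell\ge2$ is the largest power of two not exceeding $k_1$. The triangle inequality gives
$$|C_n|_*\ge s(\sqrt\ell-1)\ge s\,(1-2^{-1/2})\sqrt{k_1/2}\ge\frac\eta5\sqrt{\frac{k_1d}n}.$$
Since $\bar{\mathbb P}_1$ is an average of the laws $\mathbb P_\theta$, $\theta\in\Theta_1$, at least one of these rank one matrices satisfies (\ref{inprob}).

\medskip

For Part 2), fix $0<\eta\le(1-2\alpha)/6$. For large $\min(n,d)$, Part 1) applies with $\alpha+\eta$ in place of $\alpha$. So for some $\theta\in R(1)\subset R(k_0)$ the event in (\ref{inprob}) has probability at least $1-2\alpha-4\eta$. The choice $\eta=(1-2\alpha)/6$ gives (\ref{inmean}).

Finally let $k_1=d$ and $k_0=o(\sqrt d)$. Then $\sqrt{k_1d/n}$ exceeds $k_0\sqrt{d/n}$ by the diverging factor $\sqrt d/k_0$. Hence (\ref{inmean}) rules out adaptation in expectation, and choosing $\eta$ so small that $1-2\alpha-4\eta>\beta$ rules out adaptation with probability $1-\beta$. \qed

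\end{document}
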